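\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\pstep}{\noindent\textbf{Proof. Step 1: }}
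\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1: }}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Weinstein neighbourhood theorem\\[1mm]
for the fibres of symplectic resolutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a scheme-theoretic Lagrangian fibre of a projective symplectic resolution $M\to Y$. It may be singular, reducible and non-reduced. We prove that any holomorphic symplectic manifold of the same dimension which contains $X$, and induces the same 2-form on it, is symplectomorphic to $M$ near $X$. This manifold is not assumed to be K\"ahler or algebraic, and the contractibility of $X$ in it is part of the conclusion. The result is a holomorphic Weinstein theorem for Springer fibres, Lagrangian quiver varieties, punctual Hilbert schemes and all other Lagrangian fibres. It implies that a symplectic resolution, and the singularity it resolves, are determined locally by one fibre with its 2-form.
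\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Neighbourhoods of compact Lagrangian subvarieties}

By a \textbf{holomorphic symplectic manifold} we mean a complex manifold $M$ of dimension $2n$ with a closed, everywhere non-degenerate holomorphic 2-form $\sigma$. In real symplectic geometry, Weinstein's theorem says that a Lagrangian submanifold determines its own neighbourhood. Holomorphic neighbourhoods usually have moduli, and one would like to know for which compact Lagrangian subvarieties they do not.

Amerik and Verbitsky \cite{AV} treated a Lagrangian submanifold which is contracted to a point by a map biholomorphic on its complement. They showed that it is $\C P^n$, and that its neighbourhood is symplectomorphic to the one in $T^*\C P^n$. For the normal form, they deform the neighbourhood to the normal cone and apply the Moser lemma of \cite{SV}.

Such a contraction creates an isolated singularity. For projective resolutions in dimension at least four, no other isolated singularities occur, even if the exceptional set is allowed to be singular \cite{WW,CMS,LL}. Thus the remaining contractible Lagrangians lie over non-isolated singularities. Among them are Springer fibres, the Lagrangian quiver varieties of Lusztig and Nakajima, and punctual Hilbert schemes. They are often singular, reducible or non-reduced, so there is no cotangent bundle to serve as a model.

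Some cases were understood before. In dimension two, a rational double point is determined by its resolution graph. In dimension four, Yamagishi \cite[Theorem 3.6]{Y} characterized the singularities of the Hilbert squares of ADE surfaces by the central fibres of their resolutions. Near a single point there is the Darboux--Givental theorem, extended to quasi-homogeneous singular germs in \cite{DJZ}. It says that a germ is determined symplectically by the restriction of $\sigma$ to it. We prove a global statement of this type, in all dimensions and for all symplectic resolutions.

\subsection{Weinstein theorem for singular fibres}

\begin{definition}
A \textbf{symplectic resolution} is a projective birational morphism $\pi:M\to Y$ of complex algebraic varieties, where $Y$ is normal and $M$ is smooth and carries an algebraic symplectic form $\sigma$. Its fibres $X=\pi^{-1}(y)$ are always taken with their scheme structure, given by the ideal $\cI=\m_y\cO_M$. We write $\sigma|_X$ for the image of $\sigma$ in the K\"ahler differentials $H^0(X,\Omega^2_X)$. The fibre is \textbf{Lagrangian} if $\cI$ is closed under the Poisson bracket.
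\end{definition}

Equivalently, $\{\m_y,\m_y\}\subset\m_y$, that is, $y$ is a zero-dimensional symplectic leaf. The reduced fibres are always isotropic \cite{K1}, so every fibre of dimension $n$ is Lagrangian. The form $\sigma|_X$ need not vanish, because the Zariski tangent spaces of $X$ can have dimension greater than $n$.

\begin{theorem}\label{main}
Let $X$ be a Lagrangian fibre of a symplectic resolution $(M,\sigma)$. Let $(M',\sigma')$ be any holomorphic symplectic manifold of the same dimension, and $j:X\to M'$ a closed embedding of complex spaces with $j^*\sigma'=\sigma|_X$. Then there is a biholomorphic symplectomorphism from a neighbourhood of $X$ in $M$ onto a neighbourhood of $j(X)$ in $M'$ which maps the set $X$ onto $j(X)$.
\end{theorem}

In particular, the set $j(X)$ is a fibre of a projective bimeromorphic contraction of its neighbourhood. So the theorem is also a contractibility criterion, in which nothing is assumed about the normal sheaf.

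The zero section of $T^*\C P^n$ is a reduced Lagrangian fibre. For it the hypothesis only says that $j$ is a Lagrangian embedding, and we recover the normal form of \cite{AV}. When both manifolds are resolutions, we obtain a Torelli theorem.

\begin{corollary}\label{torelli}
Let $M\to Y$ and $M'\to Y'$ be symplectic resolutions of the same dimension, with fibres $X,X'$ over arbitrary points $y,y'$. Then the germs $(M,X)$ and $(M',X')$ are symplectomorphic if and only if $(X,\sigma|_X)\cong(X',\sigma'|_{X'})$. In this case the singularities $(Y,y)$ and $(Y',y')$ are analytically isomorphic.
\end{corollary}

\begin{remark}
Theorem \ref{main} is false for $X_\red$ in place of $X$, even when $X_\red$ is a Lagrangian submanifold. Let $e=\omega(v,\cdot)v\in\mathfrak{sp}_4$, with $v\neq0$, and let $M$ be the four-dimensional Slodowy variety of $e$. The Springer fibre consists of the flags $\ell\subset L$ such that $L$ is a Lagrangian plane containing $v$. Hence $X_\red$ is the Hirzebruch surface $\mathbb F_1$. In $M$, every irreducible compact curve meeting $X$ lies in $X$. In $T^*\mathbb F_1$ this fails arbitrarily close to the zero section: take small sections of the conormal bundle $\cO(1)$ of the $(-1)$-curve.

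We do not know whether the condition on the 2-form can be dropped.
\end{remark}

The proof follows the plan of \cite{AV}, a degeneration followed by a Moser lemma, but both halves need new arguments. In Section \ref{sec-cone} we use the recent solution of Kaledin's conjecture \cite{NO,XZ2,O} to put a suitable $\C^*$-action on $M$. Section \ref{sec-moser} contains a Moser lemma which needs $H^1(\cO)=0$ only on the special member of a family. In Section \ref{sec-def} we degenerate $M'$ to $M$. The main point there is Proposition \ref{extension}, a Hartogs-type theorem for forms of low weight, which holds regardless of the singularities of $X$.

\section{Conical models of Lagrangian fibres}\label{sec-cone}

When $\C^*$ acts on a variety, a tensor $\alpha$ has \textbf{weight} $k$ if $\lambda^*\alpha=\lambda^k\alpha$. We denote by $\xi$ the vector field generating the action, so that $L_\xi\alpha=k\alpha$. The Hamiltonian vector field of a function $f$ is denoted by $H_f$.

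\begin{definition}
A symplectic resolution $M\to Y=\Spec R$ is \textbf{conical} if $R=\bigoplus_{k\geq0}R_k$ is graded with $R_0=\C$, the manifold $M$ is the blow-up of a homogeneous ideal $\mathfrak c\subset R$, and $\sigma$ has weight $w>0$. Its \textbf{central fibre} is defined by $\m=R_{>0}$. The resolution is \textbf{strictly conical} if, in addition, $R_k=0$ for $0<k<w$.
\end{definition}

\begin{theorem}\label{model}
The formal completion of a symplectic resolution along any fibre $X$ is symplectically isomorphic to the completion of a conical resolution along its central fibre. The isomorphism identifies the two fibres as schemes. If $X$ is Lagrangian, the conical resolution can be chosen strictly conical.
\end{theorem}

Therefore it suffices to prove Theorem \ref{main} for strictly conical resolutions: that case can then be applied to both $X\subset M$ and $X\subset M'$.

\subsection{The theorem of Xu and Zhuang}

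\begin{theorem}\label{XZ}
Let $y$ be a point of an algebraic variety $Y$ with symplectic singularities. There exist an affine symplectic variety $C=\Spec R$, an action of a torus on $C$, and a real cocharacter $\zeta$ of this torus, with the following properties.
\begin{enumerate}
\item[(i)] The non-constant homogeneous functions have positive $\zeta$-weights. The symplectic form is homogeneous of positive $\zeta$-weight.
\item[(ii)] The analytic germ $(Y,y)$ is symplectomorphic to the germ of $C$ at its vertex $0$.
\item[(iii)] Let $\wt_\zeta$ be the valuation which assigns to a function its lowest $\zeta$-weight. Up to scaling, it is the only minimizer of the normalized volume at $0$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii), with $(C,\zeta)$ a K-semistable Fano cone, are \cite[Theorem 1.2]{XZ2}, combined with the uniqueness of the symplectic form on a germ proved in the same paper. See also \cite{NO} and \cite[Corollary 1.3]{O}. K-semistability implies that $\wt_\zeta$ is a minimizer \cite{LX}, and uniqueness is \cite[Theorem 1.1]{XZ1}. We use (iii) only through its consequence that $\wt_\zeta$ is invariant under all automorphisms of $(C,0)$.

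\subsection{Construction of the conical model}

\noindent\textbf{Proof of Theorem \ref{model}. Step 1:}
We choose the grading. Take $C$ and $\zeta$ as above, and let $\m$ be the ideal of the vertex.

Assume that $X$ is Lagrangian, and that some non-zero homogeneous $f\in\m$ has smaller $\zeta$-weight than $\sigma$. Then $H_f$ is a non-zero derivation of $R$ of negative weight, so it is locally nilpotent. It preserves $\m$, so $\exp H_f$ is an automorphism of $(C,0)$. If $u$ is homogeneous and $H_fu\ne0$, then $\wt_\zeta(\exp(H_f)u)<\wt_\zeta(u)$. This contradicts (iii).

Hence, after scaling, $\zeta$ satisfies the inequalities $\wt f_k\geq\wt\sigma\geq1$, where the $f_k$ are finitely many homogeneous generators of $\m$. These are linear inequalities with integer coefficients, so they also have an integral solution. It defines a grading of $R$ with $R_k=0$ for $0<k<w$. If $X$ is not Lagrangian, we take any integral cocharacter satisfying (i).

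\step2
We make the resolution equivariant, following an idea of Kaledin \cite{K2}. Identify the germs $(Y,y)$ and $(C,0)$. The 1-form $\iota_\xi\sigma$ extends from the smooth locus to the resolution \cite{KS}. Therefore $\xi$ lifts to a vector field on $M$ near $X$.

Let $L$ be a relatively very ample line bundle. The obstruction to lifting $\xi$ to $L$ lies in $(R^1\pi_*\cO_M)_y$, which vanishes by the Grauert--Riemenschneider theorem. So the completion $P$ of $(\pi_*L)_y$ carries an operator $D$ with $D(fs)=\xi(f)s+fDs$. Its semisimple part, defined on the finite-dimensional spaces $P/\m^kP$, obeys the same rule.

The module $P$ is torsion-free of rank one, so it is indecomposable, and the eigenvalues of $D$ are congruent modulo $\mathbb Z$. Thus $P$ is the completion of a graded torsion-free $R$-module of rank one. Up to a shift, that module is a homogeneous ideal $\mathfrak c$. The blow-up of $\mathfrak c$ and the resolution $M$ become isomorphic over the completed local ring. In particular, the blow-up is smooth and symplectic along its central fibre. Since the action is contracting, it is smooth and symplectic everywhere.
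\done

\section{Moser's lemma for a neighbourhood of a fibre}\label{sec-moser}

In this section $\pi:M\to Y$ is a conical resolution with central fibre $X$. Hats denote completion along $X$. For a Zariski open $V\subset M$, a formal section over $V$ means a section of the completed sheaf over $V\cap X$. We write $V_{ij}=V_i\cap V_j$.

\begin{definition}\label{degen}
A symplectic formal scheme $N$ \textbf{degenerates to} $\hat M$ if there are invariant affine open sets $V_i$ covering $X$, automorphisms $g_{ij}(t)$ of $\hat V_{ij}\times\A^1$ over $\A^1$, and closed relative 2-forms $\sigma_i(t)$ on $\hat V_i\times\A^1$, such that:
\begin{enumerate}
\item[(a)] the $g_{ij}$ form a cocycle, are the identity on the reduced subschemes, and satisfy $g_{ij}^*\sigma_i=\sigma_j$;
\item[(b)] if $t$ is given weight $-1$, then the $g_{ij}$ are equivariant and the $\sigma_i$ have weight $w$;
\item[(c)] $g_{ij}(0)=\id$ and $\sigma_i(0)=\sigma$, and the data at $t=1$ glue to $N$.
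\end{enumerate}
\end{definition}

\begin{theorem}\label{moser}
Suppose that the completion of a holomorphic symplectic manifold $M'$ along a compact analytic subset $X'$ degenerates to $\hat M$. Then the germs $(M,X_\red)$ and $(M',X')$ are biholomorphically symplectomorphic.
\end{theorem}

This is the combination of Propositions \ref{formal} and \ref{convergence} below.

\subsection{The formal Moser lemma}

The next statement is analogous to the rigidity of symplectic degenerations of singularities in \cite{NO}. The difference is that the deformed space is not known to admit a contraction.

\begin{proposition}\label{formal}
If $N$ degenerates to $\hat M$, then $N\cong\hat M$ as symplectic formal schemes.
\end{proposition}

\pstep
Glue the data of Definition \ref{degen} to a formal scheme $\cN\to\A^1$. Its reduced subscheme is $Z=X_\red\times\A^1$. We first trivialize $\cN$ modulo all powers of $t$.

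Suppose that $g_{ij}=\exp(t^mv_{ij})$ and $\sigma_i=\sigma+t^m\beta_i$ modulo $t^{m+1}$. The vector fields $v_{ij}$ form a cocycle of weight $m$. The forms $\beta_i$ are closed of weight $k=w+m$, and $d\iota_{v_{ij}}\sigma=\beta_j-\beta_i$. A closed form of weight $k\ne0$ has the canonical primitive $k^{-1}\iota_\xi(\cdot)$. Using it twice, we write
\[
\beta_i=d\eta_i,\qquad \iota_{v_{ij}}\sigma=\eta_j-\eta_i+dh_{ij},
\]
where $h_{ij}$ is a cocycle of functions of weight $k$.

By Grauert--Riemenschneider and the theorem on formal functions, $H^1(\hat M,\cO)=0$. Hence $h_{ij}=h_j-h_i$, with $h_i$ of weight $k$. Define $v_i$ by $\iota_{v_i}\sigma=\eta_i+dh_i$. Composing the $i$-th chart with $\exp(-t^mv_i)$ makes the data trivial modulo $t^{m+1}$. In the limit we obtain an equivariant symplectic isomorphism $\Theta$ from the $t$-adic completion of $\cN$ to that of $\hat M\times\A^1$.

\step2
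We extend $\Theta$ to all values of $t$. The $l$-th infinitesimal neighbourhood $\cN_l$ of $Z$ is proper over $\A^1$. So $H^0(\cN_l,\cO)$ is a finite graded $\C[t]$-module. For homogeneous $f\in R$, the theorem on formal functions makes $\Theta^*f$ a homogeneous element of the $t$-adic completion of this module. Such an element belongs to the module itself. Letting $l$ grow, we get an equivariant homomorphism $R\to H^0(\cN,\cO)$.

The ideal $\mathfrak c\cO_\cN$ is invertible at the points with $t=0$, since $\Theta$ identifies their completed local rings with those of $M\times\A^1$. The points where it is not invertible form a closed invariant subset of $Z$ which misses $t=0$. This subset is empty, because $X$ is proper. By the universal property of the blow-up, $\Theta$ extends to an equivariant morphism $\cN\to M\times\A^1$.

\step3
The ring $H^0(Z,\cO)=\C[t]$ has no elements of positive weight. Hence $\Theta^*\m$ vanishes on $Z$, and $\Theta(Z)\subset Z$. At a point with $t=0$, the map $\Theta$ is an isomorphism of completed local rings. The induced endomorphism of the completed local ring of $Z$ is surjective, hence bijective. So $\Theta$ matches the two ideals of $Z$ at this point.

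Consequently the map from $\cN_l$ to the $l$-th neighbourhood of $Z$ in $M\times\A^1$ is an isomorphism modulo every power of $t$. By properness it is an isomorphism over a neighbourhood of $0\in\A^1$, and by equivariance over all of $\A^1$. On each $\cN_l$, the difference between $\Theta^*\sigma$ and the form of $\cN$ lies in a finite graded $\C[t]$-module and vanishes in its completion. Thus it is zero. It remains to set $t=1$.
\done

\subsection{From formal to holomorphic symplectomorphisms}

The formal principle of Grauert and Hironaka--Rossi \cite{G,HiR} concerns exceptional sets. Here $X$ is in general only a part of the exceptional locus. We use Newton's method instead.

\begin{proposition}\label{convergence}
Let $X'$ be a compact analytic subset of a holomorphic symplectic manifold $(M',\sigma')$. Let $\Phi$ be a symplectic isomorphism from $\hat M$ to the completion of $M'$ along $X'$. Then $\Phi|_{X_\red}$ extends to a biholomorphic symplectomorphism of neighbourhoods.
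\end{proposition}

\pstep
We begin with a linear estimate. Let $f_k$ be homogeneous generators of $\m$, and put $r=(\sum|f_k|^2)^{1/2}$. This function is Lipschitz on the relatively compact set $\{r<1\}$. Take finitely many coordinate balls $B_i(2)$ such that the concentric balls $B_i(1)$ cover $X$. For small $s$, the sets
\[
W_i(s)=B_i(1+s)\cap\{r<s\}
\]
form a Stein covering $W(s)$ of $\{r<s\}$. Let $\delta$ be the \v Cech differential. We claim the following.

\begin{quote}
$(*)$ Let $c$ be a holomorphic cocycle of degree 1 or 2 on $W(s)$ with $|c|\leq r^b$, $b\geq0$. Then $c=\delta c'$, where $|c'|\leq Cr^b(\rho r)^{-2n}$ on $W(s-\rho)$. The constant $C$ does not depend on $c$, $s$ or $\rho$.
\end{quote}

Let $c_k$ generate $\mathfrak c$, and put $\varphi=r^2+\nu\log\sum|c_k|^2$. Since $M$ is the blow-up of $\mathfrak c$, the current $\sqrt{-1}\,\partial\bar\partial\varphi$ dominates a K\"ahler form. For small $\nu>0$, the function $e^{-\varphi}$ is integrable on $\{r<1\}$. Hence $c$ is bounded in $L^2$ with the weight $e^{-\varphi}r^{-2b}$.

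The set $\{r<s\}$ and the intersections of the $W_i(s)$ are weakly pseudoconvex, and $K_M$ is trivial. By the H\"ormander--Demailly theorem \cite{D}, we can solve $\bar\partial$ on them, in all positive degrees, with a uniform bound in this norm. The usual \v Cech--Dolbeault argument, with a fixed partition of unity subordinate to the $B_i(1)$, gives $c'$ bounded in the same norm. Now apply the mean value inequality on a ball of radius a small multiple of $\rho\, r(x)$ around $x$. This proves $(*)$.

\step2
Let $\theta=w^{-1}\iota_\xi\sigma$, so that $d\theta=\sigma$. Fix a large integer $b$; the required size depends only on $n$. An \textbf{approximate solution} on $W(s)$ consists of holomorphic maps $\chi_i:W_i(s)\to M'$ and $g_{ij}:W_{ij}(s)\to M$, holomorphic 1-forms $\theta_i$, and holomorphic functions $S_{ij}$. They must satisfy, wherever both sides are defined,
\begin{gather*}
\chi_ig_{ij}=\chi_j,\qquad g_{ij}g_{jk}=g_{ik},\qquad d\theta_i=\chi_i^*\sigma',\\
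g_{ij}^*\theta_i-\theta_j=dS_{ij},\qquad S_{ij}\circ g_{jk}+S_{jk}=S_{ik}.
\end{gather*}
Its \textbf{error} is at most $\varepsilon$ if $\operatorname{dist}(g_{ij},\id)$, $|\theta_i-\theta|$ and $|S_{ij}|$ are all bounded by $\varepsilon r^b$.

To construct one, take the balls small, and let $\chi_i$ be local biholomorphisms which agree with $\Phi$ to high order along $X$. The completed analytic de Rham complex is a resolution of $\C$ \cite[Chapter IV, Theorem 1.1]{H}. So $\sigma'$ has local holomorphic primitives $\theta'_i$ such that $\theta_i=\chi_i^*\theta'_i$ agrees with $\theta$ to high order along $X$. Put $g_{ij}=\chi_i^{-1}\chi_j$. The closed form $g_{ij}^*\theta_i-\theta_j$ has coefficients in $\cI^{2b}$, and it has a unique primitive $S_{ij}$ vanishing on $X_\red$. Integration along holomorphic arcs shows that $S_{ij}$ is integral over $\cI^{2b}$. All three error terms are therefore $O(r^{2b})$. On $W(s)$ this gives an error at most $Cs^b$.

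\step3
We improve an approximate solution with error $\varepsilon$. Write $O_m$, $m=1,2$, for a quantity bounded by $C(\varepsilon r^b)^m(\rho r)^{-\kappa}$. We use Cauchy estimates on balls of radius comparable to $\rho r$, and $(*)$, a fixed number of times. Each use decreases $s$ by a fixed fraction of $\rho$ and increases $\kappa$. The final value of $\kappa$ depends only on $n$, and we take $b>\kappa+1$. We assume that $\varepsilon\rho^{-\kappa-1}$ is small. Then all displacements below are much smaller than $\rho r$, so all compositions are defined.

Put $v_{ij}=g_{ij}-\id$ in the coordinates of $B_j$, and put $\eta_i=\theta_i-\theta$ and $h_{ij}=S_{ij}-\theta(v_{ij})$. Taylor expansion of the relations in Step 2 gives
\[
\iota_{v_{ij}}\sigma=\eta_j-\eta_i+dh_{ij}+O_2,\qquad \delta h=O_2 .
\]
Apply $(*)$ to $\delta h$, to turn $h$ into a cocycle by a correction of size $O_2$. Then apply $(*)$ to this cocycle. We get $h_{ij}=h_j-h_i+O_2$ with $h_i=O_1$. Define
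\[
\iota_{v_i}\sigma=\eta_i+dh_i,\qquad \psi_i=\id-v_i,\qquad u_i=h_i+\theta(v_i).
\]
Then $v_{ij}=v_j-v_i+O_2$. The new approximate solution is
\begin{gather*}
\tilde\chi_i=\chi_i\psi_i,\qquad \tilde g_{ij}=\psi_i^{-1}g_{ij}\psi_j,\\
\tilde\theta_i=\psi_i^*\theta_i+du_i,\qquad
\tilde S_{ij}=S_{ij}\circ\psi_j+u_i\circ\tilde g_{ij}-u_j .
\end{gather*}
In each of $\tilde g_{ij}-\id$, $\tilde\theta_i-\theta$ and $\tilde S_{ij}$, the linear terms cancel, so all three are $O_2$. Hence the new error on $W(s-\rho)$ is at most $C\varepsilon^2\rho^{-\kappa}$.

\step4
Iterate Step 3 with $\rho_m=2^{-m-2}s$. The initial error is at most $Cs^b$, and $b>\kappa+1$. So for small $s$ the errors decrease faster than any geometric progression. The maps $\chi_i$ converge on $W_i(s/2)$, and their limits glue to a holomorphic map $\chi$ with $\chi^*\sigma'=\sigma$. All the fields $v_i$ vanish on $X_\red$, so $\chi=\Phi$ there. Finally, a local biholomorphism which is injective on a compact set is injective near it.
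\done

\section{Deformation to the conical model}\label{sec-def}

From now on $M$ is strictly conical. We fix homogeneous generators $f_k$ of $\m$; their weights are at least $w$. Since $\{\m,\m\}\subset\m$, the field $H_f$ preserves $\cI$ for every $f\in\cI$.

Let $j:X\to M'$ be as in Theorem \ref{main}. The infinitesimal neighbourhoods of $j(X)$ are compact complex spaces with projective reduction. They are therefore proper algebraic spaces \cite[Theorem 7.3]{A}, and they are schemes because their reduction is a scheme \cite{Kn}. By GAGA, the completion $\hat M'$ and its symplectic form are algebraic.

Together with Theorem \ref{moser}, the following result proves Theorem \ref{main}.

\begin{theorem}\label{deformation}
The symplectic formal scheme $\hat M'$ degenerates to $\hat M$.
\end{theorem}

We shall glue $\hat M'$ from pieces of $\hat M$, remove from the gluing maps all terms of non-positive weight, and then rescale by the $\C^*$-action.

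\subsection{The order of a differential form along the fibre}

\begin{definition}
A \textbf{test map} is a holomorphic map $\gamma$ to $M$ from a polydisc with coordinates $(t,s_1,\dots,s_m)$, such that $\gamma^*\cI=(t^e)$ for some $e=e(\gamma)\geq0$. For a meromorphic form $\beta$ on the polydisc, $\ord\beta$ is the least order along $t=0$ of its coefficients with respect to $dt/t,ds_1,\dots,ds_m$. For $a>0$, the sheaf $F^a\Omega^q\subset\Omega^q_M$ consists of the forms $\alpha$ such that
\[
\ord\gamma^*\alpha\geq a\,e(\gamma)
\]
for all test maps $\gamma$ into the domain of $\alpha$.
\end{definition}

Let $p:\tilde M\to M$ be a log resolution of $\cI$, with $\cI\cO_{\tilde M}=\cO(-G)$. A test map lifts to $\tilde M$ at a general point of $t=0$, and logarithmic forms pull back to logarithmic forms. Conversely, a chart at a general point of a component of $G$ is a test map. Hence
\begin{equation}\label{log}
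F^a\Omega^q=p_*\bigl(\Omega^q_{\tilde M}(\log G)(-\lceil aG\rceil)\bigr).
\end{equation}
These sheaves are coherent, $\C^*$-invariant and compatible with $d$. The jumps of the filtration are discrete; we write $F^{>1}$ for $F^a$ with $a$ slightly greater than 1. The ideal $F^1\cO$ is the integral closure $\bar\cI$. The filtration defines the $\cI$-adic topology, because $\bigoplus_{m\geq1}F^m\Omega^q$ is a finite module over the Rees algebra of $\cI$.

We call the irreducible components of the preimage of $X$ in the normalized blow-up of $\cI$ the \textbf{Rees divisors}.

\begin{lemma}\label{order}
\begin{enumerate}
\item[(i)] If a vector field $v$ preserves $\cI$ or $\bar\cI$, then $\iota_v$ and $L_v$ preserve each $F^a$.
\item[(ii)] If $\alpha$ and $d\alpha$ have coefficients in $\cI$, then $\alpha\in F^{>1}$.
\item[(iii)] If $\iota_v\sigma\in F^{>1}$, then $\ord_Ev(u)>\ord_Eu$ for every Rees divisor $E$ and every rational function $u\neq0$. In particular, $v$ preserves $\bar\cI$.
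\end{enumerate}
\end{lemma}

\pf
(i) If $\gamma$ is a test map, so is $\Gamma(t,s,\tau)=\exp(\tau v)\gamma(t,s)$, with the same $e$. Contracting $\Gamma^*\alpha$ with $\partial/\partial\tau$ and setting $\tau=0$ gives $\gamma^*\iota_v\alpha$. The claim for $L_v$ follows from Cartan's formula.

(ii) Let $e>0$, and write $\gamma^*\alpha=t^e(\alpha_0+dt\wedge\alpha_1)$, with $\alpha_0,\alpha_1$ holomorphic and free of $dt$. Then $d\gamma^*\alpha\equiv et^{e-1}dt\wedge\alpha_0$ modulo $t^e$. So $t$ divides $\alpha_0$, and $\ord\gamma^*\alpha>e$. Apply this to the components of $G$.

(iii) Let $u\in\cO_M$ and $f\in\cI$. The fields $fH_u$ and $H_f$ preserve $\cI$. Contracting them with $\iota_v\sigma$ and using (i), we find that $fv(u)$ and $v(f)$ lie in $F^{>1}\cO$.

Let $f_0\in\cI$ generate the pull-back of $\cI$ at a general point of $E$. Then the functions $v(u)$ and $v(f)/f_0$ vanish along $E$. The forms $du$ and $df/f_0$ generate $\Omega^1(\log E)$ at this point. Indeed, $E$ is finite over the blow-up of $\cI$, so the $du$ and $d(f/f_0)$ generate $\Omega^1_E$ generically, while $df_0/f_0$ has non-zero residue. Thus $v$ is a logarithmic vector field multiplied by an equation of $E$.
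\done

Let $\cL$ be the coherent sheaf of vector fields $v$ with $\iota_v\sigma\in F^{>1}\Omega^1$. It is a sheaf of Lie algebras, by (i), (iii) and the formula $\iota_{[v,v']}\sigma=L_v\iota_{v'}\sigma-\iota_{v'}d\iota_v\sigma$.

Let $\cL^m\subset\cL$ consist of the fields which raise $\ord_E$ by at least $m$ for every Rees divisor $E$. These subsheaves are coherent and invariant, $\cL^1=\cL$, and $[\cL^l,\cL^m]\subset\cL^{l+m}$. By Artin--Rees, they define the $\cI$-adic topology on $\cL$. Therefore
\[
\cG=\exp\hat\cL
\]
is a sheaf of pro-unipotent groups of automorphisms of $\hat M$, acting trivially on $X_\red$. It preserves the completed sheaves $\hat F^a\Omega^q$, and
\begin{equation}\label{Gsigma}
g^*\sigma-\sigma\in\hat F^{>1}\Omega^2\qquad\text{for all }g\in\cG .
\end{equation}
The graded pieces of $\cG$ are coherent sheaves, so a $\cG$-torsor is trivial over any affine open set. Note also that Lemma \ref{order} (ii) holds for formal forms, since we may truncate them modulo $\cI^3$.

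\subsection{Extension of forms of low weight}

Every $x\in M$ has a limit $\lim_{\lambda\to0}\lambda x$. The limit as $\lambda\to\infty$ exists exactly when $x\in X$. Let $A_0,\dots,A_N$ be the Bia\l ynicki-Birula strata, that is, the sets of points whose limit at $0$ lies in a given fixed component. The limit map is a morphism on each stratum. The strata can be ordered so that all the sets $U_l=A_0\cup\dots\cup A_l$ are open; see \cite[Section 1]{HRV}.

\begin{definition}
An invariant affine open set $V\subset U_l$ is \textbf{good of level $l$} if $V\cap A_l$ is exactly the set of points of $V$ whose limit at $0$ belongs to $V$. Equivalently, $V\cap A_l$ is the common zero set of the functions of negative weight on $V$.
\end{definition}

The intersection of two good sets of level $l$ is good. The good sets of level $l$ cover $A_l$. To see this, take a fixed point $x\in A_l$. By Sumihiro's theorem it has an invariant affine neighbourhood $V_0\subset U_l$ which meets no other fixed component. The points of $V_0\cap A_l$ whose limit is outside $V_0$ form a closed invariant subset of $V_0$. Choose an invariant function which vanishes on this subset but not at $x$, and invert it.

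The next proposition is where strictness is used. It is in the spirit of Teleman's quantization theorem \cite{T}. The filtration $F$ takes the place of the weight estimates on the fibres of a vector bundle, which are not available for sheaves on a singular $X$.

\begin{proposition}\label{extension}
Let $V$ be good of level $l$, and let $a>1$. Every section of $\hat F^a\Omega^q$ over $V\setminus A_l$ with all weights at most $w$ extends uniquely to a section over $V$ with the same property. For $l=0$ this says that the only such section over $V$ is zero.
\end{proposition}

\pstep
Put $A=A_l$ and $\cE=F^a\Omega^q$. We first prove the algebraic statement
\begin{equation}\label{alg}
\cE(V)_k=\cE(V\setminus A)_k\qquad\text{for }k\leq w,
\end{equation}
where the subscript denotes the weight. Let $\alpha$ be a section of $\cE$ of weight $k$, defined over $V\setminus A$ if $l>0$ and over $V$ if $l=0$.

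Given a test map $\gamma$ into $V$ and an integer $c>0$, use the action to define
\[
\gamma_c(t,s)=t^c\cdot\gamma(t,s)\qquad(t\neq0).
\]
For a homogeneous function $u$ we have $\gamma_c^*u=t^{c\wt u}\gamma^*u$. Suppose that, near a general point of $t=0$, the map $\gamma_c$ extends holomorphically with values in the domain of $\alpha$. Then it is a test map. Since $\wt f_i\geq w$ for all $i$, we have $e(\gamma_c)\geq e(\gamma)+cw$. Homogeneity of $\alpha$ gives
\[
\gamma^*\alpha=t^{-ck}\Bigl(\gamma_c^*\alpha-c\,\frac{dt}{t}\wedge\gamma_c^*\iota_\xi\alpha\Bigr).
\]
By Lemma \ref{order} (i), $\iota_\xi\alpha\in F^a$. Therefore
\begin{equation}\label{key}
\ord\gamma^*\alpha\ \geq\ a\bigl(e(\gamma)+cw\bigr)-ck\ \geq\ a\,e(\gamma)+c(a-1)w .
\end{equation}

If $l=0$, there are no functions of negative weight on $V$, and every $c$ is allowed. Hence $\gamma^*\alpha=0$ for all $\gamma$, and $\alpha=0$.

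Let $l>0$. Take a prime divisor in $p^{-1}(V)$ lying over $A$, and let $\gamma$ be given by a chart at its general point. Put
\[
c=\min_u\frac{\ord\gamma^*u}{|\wt u|}>0,
\]
where $u$ runs through the elements of negative weight in a finite homogeneous generating set of $\cO(V)$. After replacing $t$ by a power of $t$, we may assume that $c$ is an integer. Now $\gamma_c^*u$ is holomorphic for all generators $u$. For some generator of negative weight, it does not vanish identically on $t=0$. So $\gamma_c$ extends with values in $V\setminus A$ near a general point, and \eqref{key} gives $\ord\gamma^*\alpha>a\,e(\gamma)$.

When $e(\gamma)=0$, this strict inequality shows that $p^*\alpha$ has no pole along the divisor. Thus $p^*\alpha$ is a section of the locally free sheaf in \eqref{log} along every divisor of $p^{-1}(V)$. It is then a section on all of $p^{-1}(V)$, which proves \eqref{alg}.

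\step2
We pass to completions. For an invariant affine open set $W$, put $\mathfrak b_W=\cI(W)_0$. This ideal cuts out the image of $X\cap W$ in $\Spec\cO(W)_0$. The weight $k$ part of $\hat\cE(W)$ is the $\mathfrak b_W$-adic completion of $\cE(W)_k$. Indeed, by Hilbert's finiteness theorem, the algebra $\bigoplus_m\cI^m(W)_0$ is finitely generated and $\bigoplus_m(\cI^m\cE)(W)_k$ is a finite module over it. So the two topologies on $\cE(W)_k$ agree.

The geometric quotient
\[
P=(V\setminus A)/\C^*=\Proj\bigoplus_{m\geq0}\cO(V)_{-m}
\]
is projective over $\Spec\cO(V)_0$. The sections of $\cE$ of weight $k$ form a coherent sheaf $\cE_k$ on $P$.

If $x\in V\setminus(A\cup X)$, then the orbit of $x$ has no limit in $V$ at either end. It is therefore closed in $V$, and an invariant function separates it from $X$. Hence the zero set of $\mathfrak b_V$ in $P$ is exactly the image of $X$. By the theorem on formal functions and \eqref{alg},
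\[
\hat\cE(V\setminus A)_k=H^0(P,\cE_k)^\wedge=(\cE(V)_k)^\wedge=\hat\cE(V)_k ,
\]
where the completions in the middle are $\mathfrak b_V$-adic.

\step3
A formal section is the sum of its homogeneous components, and these tend to zero in the filtration $F$. Step 2 holds for every $a>1$, so the extensions of the components tend to zero as well. Their sum is the required extension.
\done

\subsection{Local charts}

We identify $X$ with $j(X)$, and write $\equiv$ for congruence modulo forms with coefficients in $\cI$.

\begin{proposition}\label{charts}
Zariski locally on $X$, there is an isomorphism $\chi:\hat M\to\hat M'$ which extends $j$ and satisfies $\chi^*\sigma'\equiv\sigma$. Any two such isomorphisms differ by a section of $\cG$.
\end{proposition}

\pstep
Let $x\in X$. Choose \'etale coordinates $z_i$ on $M$ near $x$, so that some of them give a basis of the cotangent space of $X$ at $x$ and the others lie in $\cI$. Since $\dim M'=\dim M$, the functions $z_i|_X$ lift to functions on $\hat M'$ with independent differentials. These define a morphism $\hat M'\to\hat M$ near $x$. It is the identity on $X$ and an isomorphism on completed local rings, so it is an isomorphism. Let $\chi_0$ be its inverse. The hypothesis $j^*\sigma'=\sigma|_X$ means that
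\[
\chi_0^*\sigma'\equiv\sigma+\sum df_k\wedge\eta_k
\]
for some 1-forms $\eta_k$.

\step2
Consider the symplectic vector bundle $T=TM|_X$ on the scheme $X$, and denote adjoints with respect to $\sigma$ by a star. Let $\mathcal B\subset\operatorname{End}T$ be the left ideal of endomorphisms $\sum df_k\otimes b_k$, with $b_k\in T$.

An automorphism of $\hat M$ which is the identity on $X$ has the form $z\mapsto z+\sum f_kb_k$. It acts on $T$ as $1+b$ with $b\in\mathcal B$. Locally, every invertible $1+b$ arises in this way. The image of $b^*$ lies in the span of the $H_{f_k}$. Since $\{f_k,f_l\}\in\cI$, we get
\begin{equation}\label{iso}
df\circ b^*=0,\qquad b'b^*=0\qquad(f\in\cI,\ \ b,b'\in\mathcal B).
\end{equation}

Take $B=\sum df_k\otimes b_k$ with $\iota_{b_k}\sigma=\eta_k$. On $T$, the form $\chi_0^*\sigma'$ equals $\sigma(\cdot,(1+B+B^*)\,\cdot)$. By \eqref{iso}, $1+B+B^*=(1+B)(1+B^*)$, so $1+B$ is invertible. Put
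\[
D=(1+B)^{-1}B,\qquad Q=(1-\tfrac12D^*D)(1+B)\in1+\mathcal B .
\]
Since $DD^*=0$, we have
\[
Q^*Q=(1+B^*)(1-D^*D)(1+B)=1+B+B^* .
\]
Let $u$ be an automorphism which is the identity on $X$ and acts on $T$ as $Q$. Then $\chi=\chi_0u^{-1}$ has the required properties.

\step3
Two such charts differ by an automorphism $g$ which is the identity on $X$ and satisfies $g^*\sigma\equiv\sigma$. Its action $1+b$ on $T$ is symplectic, so \eqref{iso} gives $b^*=-b$. It follows that $b^2=0$ and that $df\circ b=0$ for $f\in\cI$.

Hence $h=g^*f-f$ satisfies $dh\equiv0$, and Taylor's formula gives $g^*h-h\in\cI^2$. Thus $g$ is unipotent on $\cI/\cI^2$, and so on functions and forms modulo any power of $\cI$. The series $v=\log g^*$ therefore converges to a vector field with coefficients in $\cI$, and $L_v\sigma\equiv0$. So both $\iota_v\sigma$ and $d\iota_v\sigma$ have coefficients in $\cI$. By Lemma \ref{order} (ii), $v\in\hat\cL$.
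\done

Call a local isomorphism $\hat M\to\hat M'$ \textbf{admissible} if it is locally of the form $\chi g$, with $\chi$ as in Proposition \ref{charts} and $g\in\cG$. Admissible charts form a $\cG$-torsor, so one exists over every affine open set. By Lemma \ref{order} (ii) and \eqref{Gsigma}, every admissible chart satisfies
\begin{equation}\label{adm}
\chi^*\sigma'-\sigma\in\hat F^{>1}\Omega^2 .
\end{equation}

\subsection{Construction of the deformation}

\noindent\textbf{Proof of Theorem \ref{deformation}. Step 1:}
Over an invariant open set $V$, the Lie algebra $\hat\cL(V)$ is the direct sum of two closed subalgebras, formed by the fields with weights $\leq0$ and with weights $>0$. Let $\cG_-(V)$ and $\cG_+(V)$ be the corresponding groups. The decomposition is compatible with the filtration $\cL^m$. By successive approximation, every $g\in\cG(V)$ has a unique factorization
\[
g=g_-g_+,\qquad g_\pm\in\cG_\pm(V).
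\]
A field $v$ has weights $\leq0$ exactly when $\iota_v\sigma$ has weights $\leq w$. So Proposition \ref{extension} gives
\begin{equation}\label{Gminus}
\cG_-(V)=\cG_-(V\setminus A_l)\qquad\text{for $V$ good of level $l$.}
\end{equation}

\step2
We construct, by induction on $l$, a finite covering of $U_l$ by invariant affine open sets $V_i$ with admissible charts $\chi_i$ such that
\begin{equation}\label{positive}
\chi_i^{-1}\chi_j\in\cG_+(V_{ij}),\qquad
\chi_i^*\sigma'-\sigma\ \text{ has only weights }>w .
\end{equation}
The induction starts with $U_{-1}=\emptyset$.

Suppose that we have such charts on $U_{l-1}$. Let $V$ be good of level $l$, and let $\chi$ be an admissible chart over $V$. Factorize $\chi^{-1}\chi_i=g_{i,-}g_{i,+}$ on $V\cap V_i$. By \eqref{positive} and uniqueness of the factorization, the $g_{i,-}$ agree on overlaps. They define an element $g_-\in\cG_-(V\setminus A_l)$, which extends to $V$ by \eqref{Gminus}. Replace $\chi$ by $\chi g_-$. Then $\chi^{-1}\chi_i\in\cG_+$ for all $i$.

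It follows that $\chi^*\sigma'-\sigma$ has only weights $>w$ over $V\setminus A_l$. By \eqref{adm} and the uniqueness in Proposition \ref{extension}, the same holds over $V$.

Let $\chi$ and $\tilde\chi$ be two new charts, over good sets $V$ and $\tilde V$ of level $l$. The negative factor of $\chi^{-1}\tilde\chi$ is trivial outside $A_l$. Since $V\cap\tilde V$ is good, it is trivial everywhere by \eqref{Gminus}. Adding finitely many good sets which cover $A_l$ completes the induction.

\step3
We now have charts satisfying \eqref{positive} on all of $M$. Write
\[
\chi_i^{-1}\chi_j=\exp\sum_{m>0}v_{ij,m},\qquad
\chi_i^*\sigma'=\sigma+\sum_{m>0}\beta_{i,m},
\]
where $v_{ij,m}$ has weight $m$ and $\beta_{i,m}$ has weight $w+m$. Modulo any power of $\cI$, these sums are finite. Put
\[
g_{ij}(t)=\exp\sum_{m>0}t^mv_{ij,m},\qquad
\sigma_i(t)=\sigma+\sum_{m>0}t^m\beta_{i,m}.
\]
For $t\neq0$, these are the original data pulled back by $t\in\C^*$, with the forms divided by $t^w$. So the cocycle and compatibility relations hold for $t\neq0$, and hence identically in $t$. All the conditions of Definition \ref{degen} are satisfied. This proves Theorem \ref{deformation}, and with it Theorem \ref{main}.
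\done

\noindent\textbf{Proof of Corollary \ref{torelli}.}
The analytic local ring of $(Y,y)$ is the ring of holomorphic functions near $X$. So the germ $(M,X)$ determines the singularity, the scheme structure of the fibre, and its 2-form.

Conversely, suppose that $(X,\sigma|_X)\cong(X',\sigma'|_{X'})$. By Theorem \ref{model} and Proposition \ref{convergence}, we may assume that both resolutions are conical.

If $X$ is not Lagrangian, there are homogeneous $f,g\in\m$ with $\{f,g\}=1$. The fields $H_f$ and $H_g$ commute and have negative weights. They are locally nilpotent on $R$, and hence complete on $M$, because $\pi$ is proper. Their flows give a symplectic splitting
\[
M=\C^2\times\{f=g=0\}.
\]
The second factor is a conical resolution with the same central fibre and the same 2-form on it. Repeating this, we write $M=\C^{2k}\times M_1$, where $X$ is a Lagrangian fibre of $M_1$. Similarly, $M'=\C^{2k'}\times M'_1$.

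For $x\in X$, the Zariski tangent space $T_xX$ is coisotropic in $T_xM_1$. Therefore
\[
\dim M_1=2\dim T_xX-\operatorname{rk}(\sigma|_{T_xX}).
\]
The right-hand side depends only on $(X,\sigma|_X)$. So $\dim M_1=\dim M'_1$ and $k=k'$, and Theorem \ref{main} applies to $M_1$ and $M_1'$.
\done

\end{document}
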